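\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\bf Eventual concavity for the $p$-Laplacian equation with and without gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-negative compactly supported solutions to
$$
\partial_t u-\Delta_p u+\kappa|\nabla u|^q=0\quad\hbox{in }(0,\infty)\times\real^N,
$$
where $p>2$ and either $\kappa=0$ or $q\ge p-N/(N+1)$. We prove that, in every dimension, the pressure becomes strictly concave on its whole positivity set in finite time. For the $p$-Laplacian equation itself, this settles the question left open by Lee, Petrosyan and V\'azquez in 2006. It follows that solutions eventually have exactly one hot spot and the optimal regularity $C^{1,1/(p-1)}$. In contrast, we show that the level sets near the hot spot need not become round.
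\end{abstract}

\section{Introduction and results}\label{sec1}

This paper deals with the shape, for large times, of the solutions to
\begin{equation}\label{eq}
\partial_t u-\Delta_p u+\kappa|\nabla u|^q=0
\end{equation}
in $(0,\infty)\times\real^N$, where $\Delta_pu:={\rm div}(|\nabla u|^{p-2}\nabla u)$ and $p>2$. We assume that
\begin{equation}\label{range}
\hbox{either}\quad\kappa=0,\qquad\hbox{or}\quad\kappa=1\ \hbox{ and }\ q\ge q_*:=p-\frac N{N+1},
\end{equation}
and that the initial condition $u(0)=u_0$ satisfies
\begin{equation}\label{data}
u_0\in C(\real^N),\quad u_0\ge0,\quad u_0\not\equiv0,\quad{\rm supp}\,u_0\ \hbox{ is compact}.
\end{equation}

In the range \eqref{range}, suitably rescaled solutions converge uniformly to a Barenblatt solution. For $\kappa=0$ this goes back to Kamin and V\'azquez \cite{KV}. For $q>q_*$ it is a short consequence of \cite{KV} and of the work of Bartier and Lauren\c cot \cite{BtL}. The critical case $q=q_*$, in which the scales carry logarithmic corrections, is due to Iagar and Lauren\c cot \cite{IL}. The Barenblatt solution has a concave pressure, convex level sets and a single maximum point, or \emph{hot spot}. Uniform convergence does not tell whether a general solution ever acquires these properties.

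For the porous medium equation it does acquire them. Lee and V\'azquez \cite{LV} proved that the pressure becomes concave in finite time, and Kienzler, Koch and V\'azquez \cite{KKV} established the underlying regularity for all compactly supported data. The reason is that the rescaled pressure converges with its derivatives to a quadratic polynomial.

The $p$-Laplacian also degenerates at the hot spot, where solutions are not of class $C^2$, and this argument breaks down. Lee, Petrosyan and V\'azquez \cite{LPV} proved, for $\kappa=0$, that the support becomes convex and that the pressure becomes concave \emph{away from the maximum point}. They obtained full concavity only for $N=1$. To our knowledge the case $N\ge2$ has remained open, including the question whether the hot spot is eventually unique. A different problem, whether some concavity of $u_0$ is preserved by the flow, is studied in \cite{Lee,IST,PC}.

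\medskip

\noindent\textbf{Main results.} We set
$$
p':=\frac p{p-1},\qquad\mu:=\frac{p-2}{p-1},\qquad\eta:=\frac1{N(p-2)+p},
$$
and define the pressure and the positivity set by
$$
v:=u^\mu/\mu,\qquad\cP(t):=\{x\in\real^N:u(t,x)>0\}.
$$
The scales of mass and length are
\begin{equation}\label{scales}
\Theta(t):=\begin{cases}(\log t)^{-(N+1)}&\hbox{if }\kappa=1,\ q=q_*,\\ 1&\hbox{otherwise,}\end{cases}\qquad L(t):=\big(\Theta(t)^{p-2}t\big)^\eta .
\end{equation}

\begin{theorem}\label{th.main}
Let $p>2$ and $N\ge1$, assume \eqref{range} and \eqref{data}, and let $u$ be the corresponding solution to \eqref{eq}. There is $t_*>0$ such that the following holds for all $t\ge t_*$.
\begin{itemize}
\item[(a)] The set $\cP(t)$ is convex and $v(t)$ is strictly concave in $\cP(t)$. It has exactly one critical point in $\cP(t)$, and $D^2v(t)<0$ at all other points of $\cP(t)$.
\item[(b)] The boundary of $\cP(t)$ is of class $C^2$. Its principal curvatures, multiplied by $L(t)$, converge uniformly to a positive constant as $t\to\infty$.
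\item[(c)] The flux $|\nabla u|^{p-2}\nabla u(t)$ is Lipschitz continuous in $\real^N$, with constant at most $C\|u(t)\|_\infty/t$. In particular $u(t)\in C^{1,1/(p-1)}(\real^N)$, and this exponent cannot be improved.
\end{itemize}
\end{theorem}

Some restriction on $q$ is needed. For $1<q<p-1$ supports stay bounded \cite[Theorem~1.6]{BtL}, so two distant bumps never meet. We do not treat the range $p-1\le q<q_*$.

The core of the proof is a local result, which says that concavity at a degenerate maximum is stable under small perturbations. By a \emph{solution} we always mean a continuous distributional solution with $\nabla u\in L^\infty_{loc}$, and we write $B_r:=B(0,r)$.

\begin{theorem}\label{th.loc}
Let $p>2$, $q>p-1$ and $Q:=(-T_0,T_0)\times B_{R_0}$. Let $(u_\tau)$ be solutions to \eqref{eq} in $Q$, with coefficients $\kappa_\tau\in[0,1]$ and uniformly bounded gradients, which converge uniformly to $U\in C^1(Q)$ as $\tau\to\infty$. Assume that, for some $\sigma_0>0$,
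$$
\partial_tU(0,0)<0,\qquad\nabla U(t,x)=0\iff x=0,\qquad D^2U\le-\sigma_0I\ \hbox{ for }x\ne0 .
$$
Then there are $R,\sigma>0$ such that, for $\tau$ large, $u_\tau(0,\cdot)$ is strictly concave in $B_R$ and satisfies $D^2u_\tau\le-\sigma|\nabla u_\tau|^2I$ at its non-critical points in $B_R$.
\end{theorem}

Theorem~\ref{th.loc} is not proved by showing that $u_\tau$ resembles $U$ at all small scales, and in fact this is false in general. For $t$ large and $0<z<\|u(t)\|_\infty$, consider the ratio of the circumradius to the inradius of the convex body $\{u(t)\ge z\}$. Let $\mathcal E(t)$ be its supremum over $z$.

\begin{proposition}\label{pr.round}
Let $p>2$, $N\ge2$ and $\kappa=0$. There are initial data satisfying \eqref{data}, arbitrarily close to a Barenblatt profile in the uniform norm, for which $\limsup_{t\to\infty}\mathcal E(t)>1$.
\end{proposition}

The proof of Theorem~\ref{th.loc} couples two maximum principles. If $u$ is concave up to an error $\rho^J$, with $J$ large, the first one shows that $D^2u<0$ wherever $|\nabla u|>2\rho$. This confines the lack of concavity to a cap of height $O(\rho)$ below the maximum. The second one shows that, in such a cap, the error decays at a rate of order $1/\rho$. Hence $\rho$ can be decreased at constant speed, and the error vanishes in finite time.

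Several tools are classical. The concavity function is that of Korevaar \cite{Ko}, see also \cite{GGIS}. The computation for the Hessian is of the type used in constant rank theorems and tensor maximum principles \cite{CF,An}. Time derivatives are estimated by scaling, as in \cite{BC}.

\medskip

\noindent\emph{Organisation of the paper.} Theorem~\ref{th.loc} is proved in Section~\ref{sec.hot}. Section~\ref{sec.fb} contains an auxiliary estimate near the free boundary, in a form which allows for the absorption term. In Section~\ref{sec.scal} we rescale and obtain convergence in $C^2$ away from the hot spot. Theorem~\ref{th.main} is proved in Section~\ref{sec.proof} and Proposition~\ref{pr.round} in Section~\ref{sec.round}. The comparison principle and the regularity facts (R1)--(R3) are recalled in the Appendix. Note that $q_*>p-1$. When $\kappa=0$ we put $q:=p$, so that $q>p-1$ throughout.

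\section{Concavity near the hot spot}\label{sec.hot}

Where $\nabla u\neq0$, solutions are smooth and \eqref{eq} reads
$$
\partial_tu=a(\nabla u):D^2u-H(\nabla u),
$$
with
$$
a(\xi):=|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad H(\xi):=\kappa|\xi|^q .
$$
We work under the assumptions of Theorem~\ref{th.loc}, write $u$ and $\kappa$ for $u_\tau$ and $\kappa_\tau$, and set $b:=-\partial_tU(0,0)$. By (R1), $\nabla u$ is locally H\"older continuous in $(t,x)$, with an exponent $\beta\in(0,1)$ and constants independent of $\tau$. By (R3), $\nabla u\to\nabla U$ locally uniformly, and $u\to U$ in $C^\infty_{loc}(\{x\ne0\})$.

\begin{lemma}\label{lem.time}
Given $\delta>0$, there are $T,R>0$ such that, for $\tau$ large, $\partial_tu\le-b+\delta$ in $(-T,T)\times B_R$ in the sense of distributions. If $\kappa_\tau\equiv0$, the bound $\partial_tu\ge-b-\delta$ holds as well.
\end{lemma}

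\begin{proof}
We may assume $\delta':=\delta/15<1$. Choose $T$ so small that $|\partial_tU+b|\le\delta'$ and $|\nabla U|\le1$ in $[-2T,2T]\times\overline B_T$. Put $R:=\delta'T$, $s:=t+2T$ and $Q':=(-2T,T)\times B_R$. After subtracting a constant, $U(-2T,0)=0$. Then $|U+bs|\le4\delta'T$ and $|x\cdot\nabla U|\le\delta'T$ in $Q'$. Therefore
$$
Z[U]:=s\,\partial_tU-U+\frac1{p'}\,x\cdot\nabla U\le8\delta'T\quad\hbox{in }\overline{Q'} .
$$
On the bottom of $Q'$ this expression contains no time derivative, and near the lateral boundary $u\to U$ smoothly. Hence $Z[u]<9\delta'T$ on the parabolic boundary of $Q'$ for $\tau$ large.

For $\lambda>1$, the function $u^\lambda(t,x):=\lambda^{-1}u(\lambda s-2T,\lambda^{1/p'}x)$ solves \eqref{eq} with coefficient $\kappa\lambda^{q/p}\ge\kappa$. It is thus a subsolution to \eqref{eq}. As $\lambda\downarrow1$, we have $(u^\lambda-u)/(\lambda-1)\to Z[u]$, uniformly on the parabolic boundary and in the sense of distributions in $Q'$. By comparison, $u^\lambda\le u+9\delta'T(\lambda-1)$ in $Q'$ for $\lambda$ close to $1$, so that $Z[u]\le9\delta'T$ in $Q'$. For $\tau$ large this gives $s\,\partial_tu\le-bs+15\delta'T$, which is the first claim since $s\ge T$ for $t\ge-T$. If $\kappa=0$, the same argument applies to $-u$.
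\end{proof}

Since $\nabla U(t,0)=0$, we can now fix $T,R\in(0,1)$ such that, for $\tau$ large,
\begin{equation}\label{basic}
|\nabla u|\le1,\qquad\partial_tu\le-\frac b2,\qquad\Delta_pu\le-\frac b4
\end{equation}
in a neighborhood of $[-T,0]\times\overline B_R$. As $\nabla u$ is continuous, the last inequality holds in the weak sense at each fixed time. It has two consequences. First, there is $c_0>0$ such that, at non-critical points,
\begin{equation}\label{hesslow}
|D^2u|\ge|\nabla u|^{p-2}|D^2u|\ge c_0 .
\end{equation}
Second, choose $c_1>0$ with $\Delta_p(c_1|x|^{p'})=b/4$. Elliptic comparison in $B(z,r)\subset B_R$ with a constant minus $c_1|x-z|^{p'}$ gives
\begin{equation}\label{nondeg}
u(t,z)-\min_{|x-z|=r}u(t,x)\ge c_1r^{p'} .
\end{equation}
Since $p'<2$, \emph{the function $u(t,\cdot)$ cannot be touched from below by a $C^2$ function at a critical point.}

For $x,y\in\overline B_R$ and $\lambda\in[0,1]$ we introduce
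$$
\mathcal C(t,x,y,\lambda):=\lambda u(t,x)+(1-\lambda)u(t,y)-u(t,\lambda x+(1-\lambda)y),
$$
$$
\mathcal D(t):=\max_{x,y,\lambda}\mathcal C(t,x,y,\lambda),\qquad m(t):=\max_{\overline B_R}u(t,\cdot).
$$
Both $\mathcal D$ and $m$ are continuous, and $m$ is non-increasing by \eqref{basic}. We set
$$
k:=p+\frac1\beta,\qquad J:=4k+7,\qquad\rho(t):=\gamma|t| .
$$
In what follows, $\sigma$ is chosen small first, then $\gamma\in(0,1)$ small, and finally $\tau$ large. Constants denoted by $C$ or $C_1$ do not depend on these three parameters. In the next three lemmas we assume that, for some $t_1\in[-T,0)$,
\begin{equation}\label{hyp}
\mathcal D(t)\le\rho(t)^J\quad\hbox{for }t\in[-T,t_1].
\end{equation}
The choice of $\sigma$, $\gamma$ and $\tau$ will not depend on $t_1$.

\begin{lemma}\label{lem.hess}
On the set $G:=\{(t,x)\in[-T,t_1]\times\overline B_R:|\nabla u|\ge\rho(t)\}$ we have
\begin{equation}\label{hess}
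D^2u<\psi I,\qquad\psi:=\sigma\big(4\rho^2-|\nabla u|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: points where $|\nabla u|=\rho$.} Let $(t_0,x_0)\in G$ be such a point, and put $\rho:=\rho(t_0)$ and $r:=\rho^k$. For $\gamma$ small and $\tau$ large, $|x_0|<R/2$. In the cylinder $\{|t-t_0|\le r^2\rho^{2-p},\ |x-x_0|\le r\}$ the oscillation of $\nabla u$ is at most $Cr^\beta\le\rho/2$. Hence
$$
(s,y)\mapsto(r\rho)^{-1}u(t_0+r^2\rho^{2-p}s,x_0+ry)
$$
solves \eqref{eq} in the unit cylinder with coefficient $\kappa r\rho^{q-p+1}\le1$, and the modulus of its gradient lies in $[1/2,3/2]$. By (R2), $|D^3u(t_0,\cdot)|\le C\rho r^{-2}$ in $B(x_0,r/2)$. Taking a second difference with step $h:=\rho^{2k+2}$ in a unit direction $e$, we obtain
$$
u_{ee}(t_0,x_0)\le2h^{-2}\mathcal D(t_0)+Ch\rho^{1-2k}\le C\rho^3<3\sigma\rho^2 .
$$
Thus \eqref{hess} holds at $(t_0,x_0)$.

\emph{Step 2: points where $t=-T$ or $|x|=R$.} For fixed $\gamma$ and large $\tau$, these points of $G$ lie in a fixed compact subset of $\{x\ne0\}$. There $D^2u\le-(\sigma_0/2)I$, so \eqref{hess} holds if $\sigma<\sigma_0/2$.

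\emph{Step 3: the remaining points.} If \eqref{hess} fails, let $(t_0,x_0)\in G$ be a point of failure with $t_0$ minimal. By Steps 1 and 2, a backward neighborhood of this point lies in $G$. In that neighborhood $S:=D^2u-\psi I\le0$, and $S(t_0,x_0)e=0$ for some unit vector $e$.

Put $g:=|\nabla u|$. Denoting derivatives of $a$ and $H$ with respect to $\xi$ by indices after a comma, and summing over repeated indices, we define
$$
\mathcal M:=\partial_t-a_{ij}\partial_{ij}-(a_{ij,l}u_{ij}-H_{,l})\partial_l .
$$
Differentiating the equation gives
\begin{align*}
\mathcal Mg^2&=-2a_{ij}u_{il}u_{jl}\le-2g^{p-2}|D^2u|^2,\\
\mathcal Mu_{ee}&=2a_{ij,l}u_{le}u_{ije}+(a_{ij,ln}u_{ij}-H_{,ln})u_{le}u_{ne}.
\end{align*}
Let $a'$ and $a''$ be the first two derivatives of $a$ in the direction $e$, evaluated at $\nabla u(t_0,x_0)$. At $(t_0,x_0)$ we have $D^2u\,e=\psi e$. Since $H$ is convex,
$$
\mathcal Mu_{ee}\le2\psi a'_{ij}u_{ije}+\psi^2a''_{ij}u_{ij}.
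$$
To remove the third derivatives, we introduce the constant matrix $\Xi:=\frac\psi2a'a^{-1}$, evaluated at $(t_0,x_0)$, and the function
$$
f:=Sw\cdot w,\qquad w(x):=e+\Xi(x-x_0).
$$
Then $f\le0=f(t_0,x_0)$ in a backward neighborhood. Thus, at $(t_0,x_0)$,
\begin{align*}
0\le\mathcal Mf&=\mathcal Mu_{ee}-\mathcal M\psi-4a_{ij}\Xi_{li}\,(u_{lej}-e_l\psi_j)-2a_{ij}S_{ln}\Xi_{li}\Xi_{nj}\\
&\le-\mathcal M\psi+\psi^2a''_{ij}u_{ij}+2\psi a'_{lj}e_l\psi_j-2a_{ij}S_{ln}\Xi_{li}\Xi_{nj},
\end{align*}
where we used $4\Xi_{li}a_{ij}=2\psi a'_{lj}$. Since $g\ge\rho$ and $\psi$ is an eigenvalue of $D^2u$ at this point,
$$
|\psi|\le3\sigma g^2,\quad|\nabla\psi|\le2\sigma g|D^2u|,\quad|\Xi|\le C\sigma g,\quad|S|\le C|D^2u| .
$$
Also $|a'|\le Cg^{p-3}$ and $|a''|\le Cg^{p-4}$. Hence each of the last three terms is at most $C\sigma^2g^p|D^2u|$, and
$$
0\le8\sigma\gamma\rho-2\sigma g^{p-2}|D^2u|^2+C\sigma^2g^p|D^2u| .
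$$
If $C\sigma\le c_0$, then \eqref{hesslow} and $g\le1$ show that the right-hand side is at most $\sigma(8\gamma\rho-c_0^2)$. This is negative for $\gamma$ small, a contradiction.
\end{proof}

\begin{lemma}\label{lem.cap}
There is $C_1>0$ such that, if $t\in[-T,t_1]$ and $\mathcal C(t,x,y,\lambda)>0$, then $u(t,\cdot)\ge m(t)-C_1\rho(t)$ on the segment $[x,y]$.
\end{lemma}

\begin{proof}
We omit $t$. Let $l$ be the affine function on $[x,y]$ which agrees with $u$ at the endpoints. Then $l-u$ has a positive maximum at an interior point $z$ of the segment. We cannot have $D^2u(z)<0$, so $|\nabla u(z)|\le2\rho$ by Lemma~\ref{lem.hess}. The slope of $l$ is the derivative of $u$ along the segment at $z$, hence is at most $2\rho$ in modulus. Therefore
$$
u\ge l-\mathcal D\ge l(z)-4R\rho-\mathcal D\ge u(z)-C\rho\quad\hbox{on }[x,y].
$$
Now let $x^*\in\overline B_R$ satisfy $u(x^*)=m$, and put $s:=\rho^{1/\beta}$. Then
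$$
s\,(m-u(z))\le u(z+s(x^*-z))-u(z)+\mathcal D\le4R\rho s+Cs^{1+\beta}+\rho^J\le C\rho s ,
$$
so that $u(z)\ge m-C\rho$.
\end{proof}

\begin{lemma}\label{lem.gain}
We have $\mathcal D(t)\le\rho(t)^J/2$ for $t\in[-T,t_1]$.
\end{lemma}

\begin{proof}
Put $h:=C_1\rho$ and $\epsilon:=\rho^{J-1}/(4C_1)$. On $[-T,t_1]\times\overline B_R^{\,3}\times[0,1]$ define
$$
\Phi:=\lambda u(t,x)+(1-\lambda)u(t,y)-u(t,z)-\epsilon(t)\big(u(t,z)-m(t)+2h(t)\big)_+ .
$$
Since $2h\epsilon=\rho^J/2$, it suffices to show that $\Phi\le0$ when $z=\lambda x+(1-\lambda)y$. Suppose that the maximum of $\Phi$ under this constraint is positive.

At any constrained maximum point $\mathcal C>0$, so $\lambda\in(0,1)$. By Lemma~\ref{lem.cap}, $u\ge m-h$ at $x$, $y$ and $z$. Since $U(t,0)-\max_{\partial B_R}U(t,\cdot)\ge\sigma_0R^2/2$, these points lie in $B_R$ for $\gamma$ small and $\tau$ large. Moreover $t>-T$ for $\tau$ large. Indeed $U(-T,\cdot)$ is concave, so $\mathcal D(-T)\to0$ as $\tau\to\infty$, while $\Phi\le\mathcal D-\epsilon h=\mathcal D-\rho^J/4$ at the point considered.

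As $j\to\infty$, maximum points of
$$
\Phi_j:=\Phi-j\,|\lambda x+(1-\lambda)y-z|^2
$$
accumulate only at constrained maximum points of $\Phi$. So, for $j$ large, $\Phi_j$ attains its maximum at a point where
$$
t>-T,\quad x,y,z\in B_R,\quad\lambda\in(0,1),\quad u(t,z)-m(t)+2h(t)>0 .
$$
Put $\omega:=1+\epsilon(t)$ and $\xi:=\nabla u(t,z)$. The first order conditions give $\nabla u(t,x)=\nabla u(t,y)=\omega\xi$. Varying only $z$, we see that $u(t,\cdot)$ is touched from below at $z$ by a quadratic polynomial. Hence $\xi\ne0$ by \eqref{nondeg}, and $u$ is smooth near all three points.

Translating $x,y,z$ by the same vector yields
$$
\lambda D^2u(t,x)+(1-\lambda)D^2u(t,y)\le\omega D^2u(t,z).
$$
From the equation and $q\ge p-1$ we deduce
$$
\lambda\partial_tu(t,x)+(1-\lambda)\partial_tu(t,y)\le\omega^{p-1}\Delta_pu(t,z)-\kappa\omega^q|\xi|^q\le\omega^{p-1}\partial_tu(t,z).
$$
Since $m$ is non-increasing, freezing $m$ at its value at time $t$ can only decrease $\Phi_j$ at earlier times. The frozen function thus has a non-negative left derivative in time, and
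$$
0\le(\omega^{p-1}-\omega)\,\partial_tu(t,z)-\epsilon'\,\big(u(t,z)-m+2h\big)-2\epsilon h' .
$$
We have $\omega^{p-1}-\omega\ge(p-2)\epsilon$, $-\epsilon'=(J-1)\gamma\epsilon/\rho$, $-h'=C_1\gamma$ and $u\le m$. With \eqref{basic}, we arrive at
$$
0\le\epsilon\Big(-\frac{(p-2)b}2+2JC_1\gamma\Big),
$$
which is false for $\gamma$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.loc}]
For $\tau$ large, \eqref{hyp} holds with $t_1=-T$. By Lemma~\ref{lem.gain} and the continuity of $\mathcal D$, it then holds for all $t_1<0$. Hence $\mathcal D(0)=0$, that is, $u(0,\cdot)$ is concave in $B_R$. Letting $t\to0$ in \eqref{hess}, we find that the convex function $f:=m(0)-u(0,\cdot)$ satisfies
\begin{equation}\label{margin}
D^2f\ge\sigma|\nabla f|^2I\quad\hbox{where }\nabla f\ne0 .
\end{equation}

It remains to prove strict concavity. Suppose that $f$ is affine on a segment. By \eqref{margin}, $\nabla f=0$ on it, and so $f=0$ on it. For $N=1$ this contradicts \eqref{nondeg}. For $N\ge2$, choose coordinates $(x_1,x')$ such that the segment lies on the $x_1$-axis and is centered at the origin. We claim that, if
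\begin{equation}\label{flat}
f\le C|x'|^\nu\quad\hbox{in a neighborhood of the origin,}
\end{equation}
then the same is true with $1+\nu/2$ in place of $\nu$. Here the constants may depend on $f$.

Let \eqref{flat} hold for $|x_1|,|x'|\le4d$. Since $f\ge0$ is convex, $|\partial_1f|\le C|x'|^\nu$ for $|x_1|\le2d$. Integrating \eqref{margin} in $x_1$, we get
$$
\int_{-2d}^{2d}|\nabla f(x_1,x')|^2\,dx_1\le C|x'|^\nu .
$$
As $f(x_1,0)=0$, the Cauchy--Schwarz inequality gives
$$
\int_{-2d}^{2d}f(x_1,x')\,dx_1\le|x'|\int_0^1\!\!\int_{-2d}^{2d}|\nabla f(x_1,sx')|\,dx_1\,ds\le C|x'|^{1+\nu/2}.
$$
For $|x_1|\le d$, convexity bounds $f(x_1,x')$ by its mean over $[x_1-d,x_1+d]$. The claim follows.

Now \eqref{flat} holds with $\nu=1$, and the iterates of $\nu\mapsto1+\nu/2$ tend to $2>p'$. After finitely many steps we contradict \eqref{nondeg}.
\end{proof}

\section{An estimate near the free boundary}\label{sec.fb}

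We also need to control second derivatives of the pressure up to the free boundary. The auxiliary result of this section is modeled on the flatness theorem of \cite{KKV} for the porous medium equation. We prove it by the compactness method of \cite{Sa,DS}.

Put $\theta:=(q-1)/(p-2)>1$ and $\alpha:=\min\{1/2,\theta-1\}$. Where $u>0$, the pressure solves
$$
E_\kappa[v]:=\partial_tv-\mu v\Delta_pv-|\nabla v|^p+\kappa(\mu v_+)^\theta|\nabla v|^q=0 .
$$
Let $\varphi$ be smooth with $\nabla\varphi\ne0$. Then $(\mu\varphi_+)^{1/\mu}$ and its flux are of class $C^1$. So this function is a supersolution to \eqref{eq} if $E_\kappa[\varphi]\ge0$, and a subsolution if $E_\kappa[\varphi]\le0$.

We write $X=(t,x)$, denote by $\cB_r$ the ball $\{|X|<r\}$ and by $D_X$ the derivatives in $X$, and set
$$
\ell(X):=t+x_N,\qquad\Gamma:=\partial\{v>0\}.
$$
We say that $v$ is \emph{$\e$-close to $P$} if $(P-\e)_+\le v\le(P+\e)_+$. The function $v_r(X):=v(rX)/r$ is the pressure of a solution with coefficient $\kappa r^\theta$. For $r\le1$ this scaling preserves the condition
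\begin{equation}\label{struct}
\kappa|\nabla u|^{q-p+1}\le1,
\end{equation}
whose left-hand side is multiplied by $r$.

\begin{proposition}\label{pr.flat}
There are $\e_0,C>0$, depending only on $N,p,q$, with the following property. Let $u\ge0$ solve \eqref{eq} in $\cB_2$, with \eqref{struct} and $\kappa\le\e_0^2$, and let $v$ be $\e_0$-close to $\ell$ in $\cB_2$. Then, in $\cB_{1/16}$, the set $\{v>0\}$ is the epigraph in the direction $e_N$ of a $C^{2,\alpha}$ function. Moreover, $v$ is of class $C^{2,\alpha}$ up to $\Gamma$ in this set, with norm at most $C$.
\end{proposition}

For $\zeta\neq0$, the function $\ell_\zeta:=|\zeta|^pt+\zeta\cdot x$ satisfies $E_0[\ell_\zeta]=0$. The linearization of $E_0$ at $\ell_\zeta$ is
$$
\cL_\zeta w:=\partial_tw-\mu\ell_\zeta\,a(\zeta):D^2w-p|\zeta|^{p-2}\zeta\cdot\nabla w .
$$
Let $\cL:=\cL_{e_N}$. In the variables $z:=(t,x_1,\dots,x_{N-1})$ and $y:=t+x_N$, it is an operator of the type studied in \cite{DH}:
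$$
\cL w=\partial_tw-\mu y\Delta'w-(p-2)y\,\partial_y^2w-(p-1)\partial_yw ,
$$
where $\Delta'$ is the Laplacian in $x_1,\dots,x_{N-1}$. Direct computation gives $\cL\,y^{-1/(p-2)}=0$, and
\begin{equation}\label{psi}
\Psi(z,y):=|z|^2-3Ny\quad\hbox{satisfies}\quad\cL\Psi\ge1\ \hbox{ for }|t|,|y|\le1 .
\end{equation}

\begin{lemma}\label{lem.lin}
Let $w$ be a smooth solution to $\cL w=0$ in $\cB_1\cap\{y>0\}$ with $|w|\le1$. Then each derivative of $w$ is bounded in $\cB_{1/20}\cap\{y>0\}$ by a constant independent of $w$.
\end{lemma}

\begin{proof}
Let $f$ be a bounded solution in $G:=\{|z|\le r,\ 0<y\le hr\}$, with $h<1$. We claim that
\begin{equation}\label{mp}
|f(0,y)|\le\sup_{G\cap\{y=hr\}}|f|+3Nh\sup_G|f|,\qquad0<y<hr .
\end{equation}
The equation is invariant under dilations, so we may take $r=1$. It then suffices to compare $\pm f$ with
$$
\sup_{y=h}|f|+(\Psi+3Nh)\sup_G|f|+\delta y^{-1/(p-2)}
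$$
and to let $\delta\to0$.

Put $d:=1/10$. Interior estimates and scaling give $|D_X^iw|\le C_iy^{-i}$ in $\Omega:=\{|z|<d,\ 0<y<d\}$. Let $f$ be a derivative of order $i$ with respect to $z$ of a mollification of $w$ in $z$. It is a bounded solution, so $S:=\sup_\Omega(d-|z|)^i|f|$ is finite. Given $(z,y)\in\Omega$, put $r:=(d-|z|)/2$. We use the interior estimate if $y\ge hr$, and \eqref{mp} centered at $z$ otherwise. This yields
$$
S\le C_i(2/h)^i+3Nh\,2^iS .
$$
Choosing $h$ small and removing the mollification, we bound all $z$-derivatives of $w$ for $|z|\le d/2$ and $0<y<d$.

Finally, $(p-2)\partial_y(y^{1/\mu}\partial_yw)=y^{1/\mu-1}F$ with $F:=\partial_tw-\mu y\Delta'w$. As $w$ is bounded and $1/\mu>1$, the constant of integration vanishes, and
$$
\partial_yw(z,y)=\frac1{p-2}\int_0^1s^{1/\mu-1}F(z,sy)\,ds .
$$
The remaining derivatives are bounded by induction on their order in $y$.
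\end{proof}

Given a symmetric matrix $M$, there is a unique homogeneous quadratic polynomial $\Pi_{\zeta,M}(X)$ with spatial Hessian $M$ and $\cL_\zeta\Pi_{\zeta,M}=0$. Indeed, this equation determines first $\nabla\partial_t\Pi_{\zeta,M}$ and then $\partial_t^2\Pi_{\zeta,M}$. The polynomial is linear in $M$ and smooth in $\zeta$. We set $P_{\zeta,M}:=\ell_\zeta+\Pi_{\zeta,M}$. For $(\zeta,M)$ near $(e_N,0)$,
\begin{equation}\label{resid}
E_0[P_{\zeta,M}]=O(|M|^2)\quad\hbox{in }C^i(\cB_1)\hbox{ for each }i .
\end{equation}

\begin{lemma}\label{lem.impr}
There are $\varrho\in(0,1/40)$ and $\e_1,C_2>0$ with the following property. Let $u\ge0$ solve \eqref{eq} in $\cB_1$ with \eqref{struct}, and let $0\in\Gamma$. Suppose that $v$ is $\e$-close to $P_{\zeta,M}$ in $\cB_1$, where
$$
0<\e\le\e_1,\qquad|\zeta-e_N|\le\e_1,\qquad|M|^2+\kappa\le\e_1\e .
$$
Then $v$ is $\varrho^{2+\alpha}\e$-close in $\cB_\varrho$ to some $P_{\zeta',M'}$ with $|\zeta'-\zeta|+|M'-M|\le C_2\e$.
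\end{lemma}

\begin{proof}
By Lemma~\ref{lem.lin} we can fix $\varrho$ and $C_2$ as follows. Every $w$ as in that lemma satisfies $|\nabla w(0)|+|D^2w(0)|\le C_2$, and differs from its second order Taylor polynomial at $0$ by at most $\varrho^{2+\alpha}/2$ in $\overline{\cB}_\varrho\cap\{y\ge0\}$.

Suppose that the statement fails with $\e_1=1/n$ for some $v_n$, $\e_n$, $\kappa_n$ and $P_n:=P_{\zeta_n,M_n}$. Then $v_n\to\ell_+$ uniformly. By (R3), the convergence is smooth on compact subsets of $\cB_1\cap\{y>0\}$. On such sets, $w_n:=(v_n-P_n)/\e_n$ is bounded by $1$. It solves a linear equation whose coefficients tend smoothly to those of $\cL$, and whose right-hand side tends smoothly to zero by \eqref{resid}. Along a subsequence, $w_n\to w$ locally uniformly, where $\cL w=0$ and $|w|\le1$. By Lemma~\ref{lem.lin}, $w$ is smooth up to $\{y=0\}$ in $\cB_{1/20}$.

Let $X_0=(z_0,0)\in\overline{\cB}_\varrho$ be a point of $\{y=0\}$, and let $\delta\in(0,1)$. We claim that, for $n$ large and in a neighborhood of $X_0$ independent of $n$,
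\begin{equation}\label{bdry}
v_n\ \hbox{ is }2\delta\e_n\hbox{-close to }\ P_n+\e_nw(X_0).
\end{equation}
In the box $\{|z-z_0|\le1/100,\ |y|\le h\}$, consider
$$
\varphi_n^\pm:=P_n+\e_n\big(w(X_0)\pm\phi\big),\qquad\phi:=\delta+K\Psi(z-z_0,y).
$$
We choose first $K$ large and then $h$ small, so that $\phi\ge2$ on the side $|z-z_0|=1/100$, and $\phi\ge|w-w(X_0)|+\delta/2$ on the top $y=h$. On the bottom $y=-h$, the functions $v_n$ and $(\varphi^\pm_n)_+$ vanish for $n$ large. Hence $(\varphi_n^-)_+\le v_n\le(\varphi_n^+)_+$ on the boundary of the box for $n$ large. Moreover, by \eqref{psi} and \eqref{resid},
$$
\pm E_{\kappa_n}[\varphi_n^\pm]\ge\e_n\big(K+o(1)\big)>0 .
$$
By comparison the inequalities hold in the whole box, and \eqref{bdry} follows.

Since $0$ lies on the free boundary of $v_n$ and $P_n(0)=0$, \eqref{bdry} forces $w(0)=0$. Let $\mathcal T$ be the second order Taylor polynomial of $w$ at $0$. As $\cL$ lowers the degree of homogeneity by one, it annihilates both the linear and the quadratic part of $\mathcal T$. With $\zeta^*:=\nabla w(0)$ and $M^*:=D^2w(0)$, this means that
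$$
\mathcal T=p\zeta_N^*t+\zeta^*\cdot x+\Pi_{e_N,M^*}.
$$
Consequently,
$$
P_n':=P_{\zeta_n+\e_n\zeta^*,\,M_n+\e_nM^*}=P_n+\e_n\mathcal T+o(\e_n).
$$
Each point of $\overline{\cB}_\varrho$ has a neighborhood in which $v_n$ is $\varrho^{2+\alpha}\e_n$-close to $P_n'$ for $n$ large. This follows from $w_n\to w$ if $y>0$ and from \eqref{bdry} if $y=0$, and it is trivial if $y<0$. A finite covering gives a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.flat}]
Let $X_0\in\Gamma\cap\cB_1$. Then $|\ell(X_0)|\le\e_0$. After moving the origin to $X_0$, the pressure is $2\e_0$-close to $\ell$ in $\cB_1$. Iterating Lemma~\ref{lem.impr}, we obtain $\zeta_j$ and $M_j$, with $\zeta_0=e_N$ and $M_0=0$, such that for $r=\varrho^j$
$$
v_r\ \hbox{ is }2\e_0r^{1+\alpha}\hbox{-close to }P_{\zeta_j,rM_j}\hbox{ in }\cB_1,
$$
$$
|\zeta_{j+1}-\zeta_j|+r|M_{j+1}-M_j|\le2C_2\e_0r^{1+\alpha}.
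$$
Indeed, these bounds give $|\zeta_j-e_N|+|M_j|\le C\e_0$ and
\begin{equation}\label{small}
r^2|M_j|^2+\kappa r^\theta\le C\e_0^2r^{1+\alpha},
\end{equation}
so the lemma applies at every step if $\e_0$ is small.

Let $X=X_0+(0,de_N)$ with $0<d\le1/2$, and choose $r=\varrho^j$ with $\varrho/2<d/r\le1/2$. In the ball of radius $\varrho/4$ around $(0,de_N/r)$ we have $\ell\ge\varrho/8$ and $|v_r-\ell|\le C\e_0$. For $\e_0$ small, (R1) and interpolation show that $\nabla v_r$ is close to $e_N$ in a smaller concentric ball, and (R2) bounds the derivatives of $v_r$. So $v_r-P_{\zeta_j,rM_j}$ solves there a uniformly parabolic linear equation with smooth coefficients. Its right-hand side is controlled by \eqref{resid} and \eqref{small}. By interior Schauder estimates, its derivatives up to order three are $O(\e_0r^{1+\alpha})$. Scaling back,
\begin{equation}\label{third}
|D_Xv(X)-D_X\ell|+|D_X^2v(X)|+d^{1-\alpha}|D_X^3v(X)|\le C\e_0 .
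\end{equation}

Return to the original coordinates. Every $X\in\cB_{1/8}$ with $v(X)>0$ is of the above form: take for $X_0$ the first zero of $v$ met from $X$ in the direction $-e_N$. The gradient bound in \eqref{third} shows that $\{v>0\}$ is a Lipschitz epigraph in $\cB_{1/8}$. The bound $|D_X^3v|\le C\,{\rm dist}(X,\Gamma)^{\alpha-1}$ then implies that $D_X^2v$ is $\alpha$-H\"older continuous up to $\Gamma$ in $\cB_{1/16}$. Since $\partial_Nv\ge1/2$, the implicit function theorem gives the regularity of $\Gamma$.
\end{proof}

\section{Scaling variables}\label{sec.scal}

From now on, $u$ is the solution of Theorem~\ref{th.main}. With the scales \eqref{scales}, we set
$$
u_\tau(t,x):=\frac{L(\tau)^N}{\Theta(\tau)}\,u\big(\tau t,L(\tau)x\big),\qquad v_\tau:=u_\tau^\mu/\mu .
$$
Then $u_\tau$ solves \eqref{eq} with coefficient
$$
\kappa_\tau=\kappa\,\Theta(\tau)^{q-p+1}L(\tau)^{(N+1)(q_*-q)},
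$$
which tends to zero as $\tau\to\infty$ in all the cases \eqref{range}. For $A>0$, the Barenblatt solution is $U:=(\mu V_+)^{1/\mu}$, where
$$
V(t,x):=\frac{t^{-N\eta\mu}}\mu\Big(A-B_0|xt^{-\eta}|^{p'}\Big),\qquad B_0:=\frac{p-2}p\,\eta^{1/(p-1)} .
$$
Its support at time $t$ is the ball of radius $r_0t^\eta$, with $r_0:=(A/B_0)^{1/p'}$. We use the following known facts.

\begin{itemize}
\item[(i)] For $0\le s<t$, $\|\nabla u(t)\|_\infty\le C\|u(s)\|_\infty^{2/p}(t-s)^{-1/p}$. This follows from \cite[Theorem~1.1]{BtL} and holds also for $\kappa=0$. In particular $u(1)$ is Lipschitz continuous, as is required of the data in \cite{IL}.
\item[(ii)] For $t\ge2$, $\cP(t)\subset B(0,CL(t))$. See \cite[Proposition~2.1]{IL} for $q=q_*$. In the other cases, compare with a Barenblatt solution.
\item[(iii)] There is $A>0$ such that $u_\tau\to U$ uniformly in $[t_0,2]\times\real^N$, for every $t_0\in(0,1)$. This is proved in \cite{KV} for $\kappa=0$ and in \cite[Theorem~1.1]{IL} for $q=q_*$.
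\end{itemize}

For $q>q_*$, (iii) is obtained as follows. The mass $\|u(t)\|_1$ decreases to a limit $M_\infty>0$ by \cite[Proposition~1.5]{BtL}. Let $\bar u$ solve the $p$-Laplacian equation for $t>s$, with $\bar u(s)=u(s)$. Then $u\le\bar u$ and $\|\bar u(t)-u(t)\|_1\le\|u(s)\|_1-M_\infty$. Applying \cite{KV} to $\bar u$ and letting $s\to\infty$, we get convergence in $L^1$ to the Barenblatt solution of mass $M_\infty$. By (i), the convergence is uniform.

Note that (i) and (iii) bound $\nabla u_\tau$ in $[t_0,2]\times\real^N$, uniformly for $\tau$ large.

\begin{lemma}\label{lem.close}
For every $\delta>0$ and $\tau$ large, $v_\tau$ is $\delta$-close to $V$ in $[1/2,2]\times\real^N$.
\end{lemma}

\begin{proof}
In view of (iii), it suffices to prove the following: given $d>0$ and $\tau$ large, $u_\tau(t_1,x_0)=0$ whenever $t_1\in[1/2,2]$ and $|x_0|\ge r_0t_1^\eta+2d$. By (ii), we can fix $t_0\in(0,1/2)$ such that $u_\tau(t_0,\cdot)$ vanishes outside $B(0,r_02^{-\eta})$ for $\tau$ large. For $c>0$ small, the function
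$$
c\,|x-x_0|^{p/(p-2)}(3-t)^{-1/(p-2)}
$$
is a supersolution to \eqref{eq}. By (iii), it lies above $u_\tau$ on the parabolic boundary of $(t_0,t_1)\times B(x_0,d)$ for $\tau$ large, uniformly in $(t_1,x_0)$. It vanishes at $x_0$, and comparison gives the claim.
\end{proof}

\begin{lemma}\label{lem.C2}
Let $\cP_\tau:=\{v_\tau(1,\cdot)>0\}$. For $\tau$ large, $\partial\cP_\tau$ is of class $C^{2,\alpha}$, and $v_\tau(1,\cdot)$ is of class $C^{2,\alpha}$ up to it. For every $\delta>0$,
$$
\lim_{\tau\to\infty}\ \sup_{x\in\cP_\tau,\,|x|\ge\delta}\big(|\nabla(v_\tau-V)|+|D^2(v_\tau-V)|\big)(1,x)=0 .
$$
\end{lemma}

\begin{proof}
Let $|x_0|=r_0$ and $c:=|\nabla V(1,x_0)|>0$, so that $\partial_tV(1,x_0)=c^p$. Let $O$ be an orthogonal matrix with $Oe_N=-x_0/r_0$. The function
$$
\hat v(t,x):=(cr)^{-1}v_\tau(1+c^{1-p}rt,\ x_0+rOx)
$$
is the pressure of a solution to \eqref{eq} whose coefficient is a constant multiple of $\kappa_\tau$. The same change of variables turns $V$ into $\ell+O(r)$ in $\cB_2$. We fix $r$ small, independently of $x_0$. By Lemma~\ref{lem.close} and the gradient bound, $\hat v$ satisfies the assumptions of Proposition~\ref{pr.flat} for $\tau$ large.

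This gives the stated regularity, together with a $C^{2,\alpha}$ bound for $v_\tau(1,\cdot)$ in the part of $\cP_\tau$ lying in a fixed neighborhood of $\{|x|=r_0\}$. For $d>0$ small, (R3) gives convergence in $C^2$ in $\{\delta\le|x|\le r_0-d\}$. For $\tau$ large, the points of $\cP_\tau$ with $|x|>r_0-d$ are within $2d$ of that set. So the upper limit of the supremum is at most $Cd^\alpha$, and we let $d\to0$.
\end{proof}

\section{Concavity. Proof of Theorem~\ref{th.main}}\label{sec.proof}

It is enough to study $u_\tau(1,\cdot)$ for $\tau$ large. With $\hat x:=x/|x|$, we have
\begin{equation}\label{hessV}
D^2V=-c(t)|x|^{p'-2}\big(I+(p'-2)\hat x\otimes\hat x\big)<0,\qquad c(t)>0 .
\end{equation}
Since $1<p'<2$, it follows that $D^2U\le-\sigma_0I$ for $t$ near $1$ and $x\ne0$ small. Also $\partial_tU(1,0)<0$. Thus Theorem~\ref{th.loc} applies around $(1,0)$, and provides $R\in(0,r_0)$ such that $u_\tau(1,\cdot)$ is strictly concave in $B_R$ for $\tau$ large.

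\medskip

\textbf{Proof of (a).} The function $s\mapsto s^\mu$ is increasing and concave. So $v_\tau(1,\cdot)$ is strictly concave in $B_R$, with negative definite Hessian at its non-critical points. By Lemma~\ref{lem.C2} and \eqref{hessV}, $\nabla v_\tau\ne0$ and $D^2v_\tau<0$ in $\cP_\tau\setminus B_{R/2}$. Hence $v_\tau(1,\cdot)$ is strictly concave on every segment contained in $\cP_\tau$, and has at most one critical point in $\cP_\tau$.

Each component of the bounded open set $\cP_\tau$ contains a local maximum point. So $\cP_\tau$ is connected and contains exactly one critical point. The set of pairs $(x,y)\in\cP_\tau\times\cP_\tau$ with $[x,y]\subset\cP_\tau$ is non-empty and open. It is also relatively closed, because $v_\tau\ge\min\{v_\tau(1,x),v_\tau(1,y)\}$ on each such segment. It is therefore all of $\cP_\tau\times\cP_\tau$, and $\cP_\tau$ is convex.

\medskip

\textbf{Proof of (b).} The second fundamental form of $\partial\cP_\tau$ is the restriction of $-D^2v_\tau/|\nabla v_\tau|$ to the tangent space. By Lemmas~\ref{lem.close} and~\ref{lem.C2}, its eigenvalues converge uniformly to $1/r_0$.

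\medskip

\textbf{Proof of (c).} For $\lambda>1$, the function $\lambda u(\lambda^{p-2}t,x)$ is a supersolution to \eqref{eq}, since $q\ge p-1$. It thus lies above $u$. Differentiating at $\lambda=1$, we obtain the estimate of B\'enilan--Crandall type
$$
\Delta_pu\ge\partial_tu\ge-\frac u{(p-2)t},
$$
which is inherited by $u_\tau$. At time $1$ and at non-critical points of $B_R$, concavity gives
$$
|\nabla u_\tau|^{p-2}|D^2u_\tau|\le-\Delta_pu_\tau\le C .
$$
So the flux is Lipschitz continuous in $B_R$, uniformly in $\tau$. In $\cP_\tau\setminus B_{R/2}$ the flux equals $u_\tau|\nabla v_\tau|^{p-2}\nabla v_\tau$. By Lemma~\ref{lem.C2} it has bounded derivatives there, and it vanishes on $\partial\cP_\tau$. Undoing the scaling gives the Lipschitz bound.

The inverse of $\xi\mapsto|\xi|^{p-2}\xi$ is H\"older continuous with exponent $1/(p-1)$, so $u(t)\in C^{1,1/(p-1)}(\real^N)$. No larger exponent is possible, by \eqref{nondeg} at the hot spot. \qed

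\section{Lack of roundness. Proof of Proposition~\ref{pr.round}}\label{sec.round}

Let $\kappa=0$ and $W:=\{x_1>|x_2|\}$. Let $\chi\ge0$, $\chi\not\equiv0$, be smooth, even in each variable, and supported in a small neighborhood of $\pm(r_0/2)e_1$. After a shift in time, let $u$ be the solution for $t\ge1$ with $u(1)=U(1)+\e\chi$. Let $\tilde u$ be obtained from $u$ by exchanging $x_1$ and $x_2$, and put $w:=u-\tilde u$.

\medskip

\textbf{Positivity of $w$.} The function $u$ is even in each variable, so $w=0$ on $\partial W$. By comparison, $w\ge0$ in $W$. Wherever the segment $[\nabla\tilde u,\nabla u]$ avoids the origin, $w$ solves the smooth parabolic equation
\begin{equation}\label{weq}
\partial_tw={\rm div}(\bar a\nabla w),\qquad\bar a:=\int_0^1a(\nabla\tilde u+s\nabla w)\,ds .
\end{equation}
The solution $u$ lies between $U$ and a Barenblatt solution whose parameter tends to $A$ as $\e\to0$. Extended by $U+\e\chi$ for $1/2<t<1$, it solves the $p$-Laplacian equation with a bounded right-hand side. By (R1) and interpolation, $\nabla u_\tau(1,\cdot)$ is uniformly close to $\nabla U(1,\cdot)$ for all $\tau\ge1$, if $\e$ is small.

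We fix such an $\e$. Then \eqref{weq} holds in $\{r_0/4<|x|t^{-\eta}<3r_0/4\}$ for all $t>1$. By the strong maximum principle, $w>0$ in the part of this region where $x\in W$.

From now on, $U$ denotes the limit of $u_\tau$, and $w_\tau:=u_\tau-\tilde u_\tau$. Using (R3) and the strong maximum principle once more, we see that for every small $R>0$ and $\tau$ large,
\begin{equation}\label{wpos}
w_\tau>0\quad\hbox{on }[1/2,1]\times(W\cap\partial B_R).
\end{equation}

\medskip

\textbf{A consequence of roundness.} Suppose that $\mathcal E(t)\to1$. By symmetry, for $t$ large the hot spot is the origin, which is also the center of all level sets. We claim that there is a continuous function $c(t)>0$ such that, for $i=1,2$,
\begin{equation}\label{tip}
|x|^{i-p'}\,\big|D^i\big(u_\tau(t,x)+c(t)|x|^{p'}\big)\big|\to0\quad\hbox{as }(\tau,x)\to(\infty,0),
\end{equation}
uniformly for $t\in[1/2,1]$.

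Let $\tau_n\to\infty$ and $r_n\to0$, and put
$$
f_n(y):=r_n^{-p'}\big(u_{\tau_n}(1,r_ny)-u_{\tau_n}(1,0)\big).
$$
By Theorem~\ref{th.main}(c), a subsequence converges in $C^1_{loc}(\real^N)$ to some $f$ with $f(0)=0$. The two-sided bound of Lemma~\ref{lem.time} gives $\Delta_pf=\partial_tU(1,0)$. Since $f_n(y')\le f_n(y)$ for $|y'|>\mathcal E(\tau_n)|y|$, the limit is radial. Hence $f=-c(1)|y|^{p'}$, where $c(1)>0$ is determined by $\partial_tU(1,0)$.

This proves \eqref{tip} for $i=1$ and $t=1$. It extends to $t\in[1/4,2]$ because $u_\tau(t,x)=t^{-N\eta}u_{\tau t}(1,xt^{-\eta})$. Thus $|\nabla u_\tau|$ is comparable to $|x|^{p'-1}$ near the origin. Applying (R2) in cylinders of duration $|x|^{p'}$ and radius $|x|/2$, we get $|D^3u_\tau|\le C|x|^{p'-3}$ for $t\in[1/2,1]$. The case $i=2$ follows by interpolation.

\medskip

\textbf{A barrier.} By \eqref{tip}, $w_\tau$ solves \eqref{weq} near the origin, with
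$$
\bar a=\hat c(t)\,a_0(x)+o(|x|^\mu),\qquad a_0(x):=|x|^\mu\big(I+(p-2)\hat x\otimes\hat x\big),
$$
where $\hat c$ is positive and continuous. The spatial derivatives of the remainder are $o(|x|^{\mu-1})$. For a function $F$ on the unit sphere $S$,
$$
{\rm div}\big(a_0\nabla(|x|^\nu F)\big)=|x|^{\nu-p'}(\Delta_SF+\lambda F),\qquad\lambda:=(p-1)\nu(\nu+\mu+N-2).
$$
For $\nu=p'$ we have $\lambda=pN>2N$. We can therefore fix $\nu\in(0,p')$ and $k>1$ with $\lambda>2Nk$.

The function $Y:=\hat x_1^2-\hat x_2^2$ satisfies $\Delta_SY=-2NY$ and $|\nabla_SY|^2+4Y^2\ge4Y$. Take $F:=Y^k-\delta$ with $\delta\in(0,1)$ small. On the part of $S\cap W$ where $F\ge0$,
\begin{align*}
\Delta_SF+\lambda F&=(\lambda-2Nk)Y^k+k(k-1)Y^{k-2}|\nabla_SY|^2-\lambda\delta\\
&\ge c_2Y^{k-1}-\lambda\delta\ge c_2\delta^{1-1/k}-\lambda\delta>0,
\end{align*}
where $c_2>0$ does not depend on $\delta$.

Let $\mathcal K:=\{x\in W:F(\hat x)>0\}$ and $\varphi:=|x|^\nu F-(1-t)$. For $R$ small and $\tau$ large, there is $c_3>0$ independent of both such that
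$$
\partial_t\varphi-{\rm div}(\bar a\nabla\varphi)\le1-c_3|x|^{\nu-p'}<0\quad\hbox{in }(1/2,1]\times(\mathcal K\cap B_R).
$$
Moreover $\varphi\le0$ on $\partial\mathcal K$, and also at $t=1/2$ if $R^\nu\le1/2$. By \eqref{wpos} and the maximum principle, $w_\tau\ge c_4\varphi$ in this region for some $c_4>0$. In particular,
$$
w_\tau(1,re_1)\ge c_4(1-\delta)r^\nu,\qquad0<r<R .
$$
But $|w_\tau(1,re_1)|\le Cr^{p'}$ by Theorem~\ref{th.main}(c), and $\nu<p'$. This contradiction completes the proof. \qed

\appendix
\section{Comparison and interior regularity}

We collect the standard facts used above, for $p>2$ and $q>p-1$.

\medskip

\noindent\textbf{Comparison.} Let $u$ be a subsolution and $\bar u$ a supersolution to \eqref{eq} in a bounded open set $Q\subset\real^{1+N}$. Assume that both are continuous on $\overline Q$ and have locally bounded gradients. If $u\le\bar u$ on $\partial Q$, except possibly at the final time, then $u\le\bar u$ in $Q$.

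To see this, test the difference of the inequalities with $(u-\bar u-\delta)_+$, and use
\begin{align*}
(|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta)\cdot(\xi-\zeta)&\ge c(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2,\\
\big||\xi|^q-|\zeta|^q\big|&\le q(|\xi|+|\zeta|)^{q-1}|\xi-\zeta| .
\end{align*}
Since $2(q-1)\ge p-2$, the inequalities of Young and Gronwall give $u\le\bar u+\delta$.

\medskip

\noindent\textbf{Regularity.} Let $\Lambda\ge1$. In the following statements, the bounds depend only on $N,p,q,\Lambda$, the domain, and the compact subset considered.

\begin{itemize}
\item[(R1)] If $|u|\le\Lambda$ and $\partial_tu-\Delta_pu=f$ with $|f|\le\Lambda(1+|\nabla u|^{p-1})$, then $u$ and $\nabla u$ are bounded and H\"older continuous on compact subsets. See \cite{DBF} and \cite[Chapters III, VIII and IX]{DB}.
\item[(R2)] A solution to \eqref{eq} is smooth in $\{\nabla u\ne0\}$. If $\kappa\le\Lambda$ and $\Lambda^{-1}\le|\nabla u|\le\Lambda$, then each derivative of $u$ of order at least one is bounded on compact subsets. This is the theory of uniformly parabolic equations \cite{LSU}.
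\item[(R3)] Let $u_n$ be solutions to \eqref{eq} with $|u_n|$, $\kappa_n$ and $\kappa_n|\nabla u_n|^{q-p+1}$ bounded by $\Lambda$, and let $u_n\to U$ uniformly. Then $\nabla u_n\to\nabla U$ locally uniformly, and $u_n\to U$ in $C^\infty_{loc}(\{\nabla U\ne0\})$. This follows from (R1), (R2) and the Arzel\`a--Ascoli theorem.
\end{itemize}

\end{document}
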